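\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cN}{\mathcal N}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Smooth fundamental solutions for super-quadratic potentials]
{Propagation at infinity and smooth fundamental solutions for
super-quadratic Schr\"odinger operators on $\rr d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

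\keywords{Schr\"odinger equation, fundamental solution, super-quadratic
potential, propagation of singularities, escape function}
\subjclass[2020]{35Q41, 35A08, 35A21, 35B65, 81Q20}

\begin{document}

\begin{abstract}
We show that super-quadratic growth of the potential does not force the
fundamental solution of the Schr\"odinger equation to be singular. For every
$d\ge 2$ we construct a real-analytic potential $V$ on $\rr d$, with
$V(x)\ge \eabs x^{2+\ep}$ for some $\ep >0$, such that the kernel of
$e^{it(\Delta -V)}$ is smooth for all $t\neq 0$. This disproves Yajima's
conjecture that such growth makes the kernel nowhere of class $C^1$. The
potential is of sub-exponential growth and dominates all its derivatives.
It is built from tubes around regularisations of a von Koch curve. The proof
follows phase space cutoffs along these tubes, out to distances
comparable with the frequency.
\end{abstract}

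\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec0}

In \cite{Ya}, Yajima showed that the regularity of the fundamental solution
$E(t,x,y)$ of the Schr\"odinger equation
\begin{equation}\label{eq:Schr}
i\partial _tu=Hu,\qquad H=-\Delta +V(x),\qquad x\in \rr d,
\end{equation}
changes abruptly when the growth of $V$ passes the quadratic rate. If the
second derivatives of $V$ tend to zero at infinity and the higher ones are
bounded, then $E$ is smooth for $t\neq 0$. Suppose instead that $d=1$ and that
$V$ is \emph{super-quadratic}, that is,
\begin{equation}\label{eq:superq}
V(x)\ge c\eabs x^{2+\ep}\quad \text{near infinity, for some } c,\ep >0.
\end{equation}
Then, under some convexity and regularity conditions on $V$, the function $E$
is nowhere of class $C^1$ with respect to $(t,x,y)$. In the borderline case of
quadratic growth, $E$ is smooth for small $t\neq 0$, and singularities may
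reappear later (see e.g. \cite{Fu,KRY,Ze}).

The usual explanation comes from classical mechanics. A particle of energy
$\lambda$ has speed of order $\lambda ^{1/2}$. By \eqref{eq:superq} it is
confined to a ball of radius $O(\lambda ^{1/(2+\ep )})$, which is much smaller
than the distance it covers in a fixed time. Hence the high frequencies should
keep coming back. This reasoning does not refer to the dimension, and the
statement that \eqref{eq:superq} makes $E$ nowhere $C^1$ also for $d\ge 2$ is
known as \emph{Yajima's conjecture} (cf. \cite{KNT}).

The best result in its favour that we know of is due to Kato, Nakahashi and
Tadano \cite{KNT}. They proved that $E$ fails to be $C^1$ for a class of
spherically symmetric super-quadratic potentials in higher dimensions. The
smoothing estimates of Yajima and Zhang \cite{YZ} for super-quadratic
potentials give a finite gain of regularity after averaging in time, and do
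not decide the question. Taira \cite{Ta} showed that smoothness of $E$ is
compatible with mild trapping. Under \eqref{eq:superq}, however, every
classical trajectory is trapped and the spectrum of $H$ is discrete.

In this paper we show that the conjecture is false in every dimension
$d\ge 2$. More precisely, for any $\eta \in (0,1]$ we find $\ep >0$ and a
real-analytic potential $V$ such that
\begin{equation}\label{eq:Vbounds}
\eabs x^{2+\ep}\le V(x)\le e^{C\eabs x^\eta},\qquad
|\partial ^\beta V(x)|\le C_\beta V(x)
\end{equation}
for every multi-index $\beta$, while
\begin{equation}\label{eq:main}
E\in C^\infty \big ( (\mathbf R\setminus 0)\times \rr d\times \rr d\big ).
\end{equation}
(See Theorem \ref{thm:main}.) Thus $E$ is as regular as for the free
equation. Our result concerns the conjecture under the growth condition
\eqref{eq:superq}. It leaves open what happens if $V$ is also required to be
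convex or polynomially bounded.

\medskip

To explain the construction, note that the classical reasoning compares the
distance covered by the particle with the \emph{diameter} of the accessible
region. We let the accessible region be a winding valley, whose \emph{length}
up to distance $\rho$ from the origin is a power of $\rho$ larger than one. A
potential may then be super-quadratic with respect to $|x|$, and
sub-quadratic with respect to the length.

Two difficulties arise. The walls of the valley must never send the particle
back. Moreover, $V$ is locally bounded, so each wall is overrun when the
energy is large enough, and the valley has to change with the energy. We
deal with both by means of an increasing family of slowly widening tubes
around a von Koch curve. The axis of each tube is obtained by regularising the
curve at the scale of the width of the tube. As the energy grows, the tube
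absorbs the smallest bends one scale at a time. At no stage does it develop a
constriction.

The passage from this picture to \eqref{eq:main} has some resemblance to the
work of Coriasco, Johansson and Toft \cite{CJT} on global wave-front sets (see
also \cite{CJT2}). There, local singularities and singularities at infinity
are tested by phase space cutoffs on an equal footing, and they are propagated
by moving the cutoffs with a canonical transformation which need not be
homogeneous. We follow a local singularity with cutoffs into the region where
both position and frequency are large. Our flow is not of $\operatorname{SG}$
type, so the theorems in \cite{CJT} do not apply to it. We use an energy
dependent length along the valley rather than the weight $\eabs x$, and a
one-sided inequality rather than Egorov's theorem.

Some of our ingredients are known. Escape functions and positive
commutators were used for the smoothing effect by Craig, Kappeler and Strauss
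\cite{CKS} and by Doi \cite{Do}. The link between local regularity and
behaviour at infinity was developed by Wunsch \cite{Wu} and Nakamura
\cite{Na}. The fact that a billiard particle cannot turn around in a curved
channel of constant width appears in \cite{BD,HP}.

\medskip

In Section \ref{sec1} we recall the symbolic calculus and prove the
propagation lemma. The tubes are constructed in Section \ref{sec2}. In Section
\ref{sec3} we define the potentials and find an escape function at each high
energy. The main result is proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec1}

We collect here the notation and the analytic tools. We write
$\eabs x=(1+|x|^2)^{1/2}$. The relation $A\lesssim B$ stands for $A\le CB$
with a constant $C$, and $A\asymp B$ stands for $A\lesssim B\lesssim A$. Norms
without subscript are $L^2$ norms or operator norms on $L^2(\rr d)$.

\subsection{Potentials and fundamental solutions}
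If $0\le V\in C^\infty (\rr d)$, then $-\Delta +V$ is essentially self-adjoint
on $C_0^\infty (\rr d)$ (cf. \cite[Theorem X.28]{RS}). Its closure is denoted
by $H$. The domain of $H$ contains all compactly supported elements of the
Sobolev space $H^2(\rr d)$. The \emph{fundamental solution} $E(t,x,y)$ of
\eqref{eq:Schr} is the distribution kernel of $e^{-itH}$.

We shall use the following case of Whitney's approximation theorem
\cite[Lemma 6]{Wh}. For every real $f\in C^\infty (\rr d)$ there is a real
valued real-analytic function $g$ such that $|g-f|\le 1$ and all derivatives of
$g-f$ are bounded.

\subsection{Semiclassical symbol classes}\label{subs:1.2}
Let $0<h\le 1$ and $0\le \delta <1/2$. The class $S_\delta$ consists of all
$h$-dependent $q\in C^\infty (\rr {2d})$ such that
$|\partial ^\beta _{x,\xi}q|\le C_\beta h^{-\delta |\beta |}$ for every
$\beta$. We let $\op (q)=q^w(x,hD)$ be the Weyl quantization, and
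$\{ p,q\} =p'_\xi \cdot q'_x-p'_x\cdot q'_\xi$. The following facts can be
found in \cite[Chapter 4]{Zw} and \cite[Sections 18.4--18.6]{Ho}. All
constants depend on finitely many seminorms of the symbols
$q,\tilde q\in S_\delta$.

\begin{enumerate}
\item $\op (q)$ is uniformly bounded on $L^2$. The symbol of
$\op (q)\op (\tilde q)$ has an asymptotic expansion whose $j$-th term belongs
to $h^{j(1-2\delta )}S_\delta$ and is a sum of products of derivatives of $q$
and $\tilde q$. The leading term is $q\tilde q$. In particular,
$\op (q)\op (\tilde q)=O(h^\infty )$ when $q\tilde q=0$.

\item $i[\op (q),\op (\tilde q)]=h\op (\{ q,\tilde q\} )+O(h^{3-6\delta})$.
There is no remainder if $q$ is replaced by $|\xi |^2$.

\item If $q\ge 0$, then $\op (q)\ge -Ch^{2-4\delta}$. This is the
Fefferman--Phong inequality \cite{FP}, in the form
\cite[Theorem 18.6.8]{Ho}.
\end{enumerate}

\subsection{Transport of cutoff functions}
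The next lemma is a positive commutator estimate. It is valid for times of
order $1/h$ on the semiclassical scale.

\begin{lemma}\label{lem:transport}
Let $\delta <1/6$, let $v\in S_0$ be real and independent of $\xi$, and set
$p=|\xi |^2+v$ and $P=-h^2\Delta +v$. Let $q_j=q_j(t,x,\xi )$, $j\ge 0$,
$0\le t\le t_1$, be smooth functions with values in $[0,1]$, supported in
$|\xi |\le 3$, such that $q_j$ and $\partial _tq_j$ are bounded in $S_\delta$.
Assume that
\begin{equation}\label{eq:mono}
q_{j+1}=1\ \text{on}\ \supp q_j\quad \text{and}\quad
\partial _tq_j+h^{-1}\{ p,q_j\} \ge 0.
\end{equation}
Let $u(t)=e^{-itP/h^2}u_0$, where $u_0\in H^2(\rr d)$, $\Vert u_0\Vert \le 1$
and $\op (1-q_0(0))u_0=O(h^\infty )$. If $q\in S_\delta$ and $t$ are such that
$q\, q_j(t)=0$ for every $j$, then
$$
\Vert \op (q)u(t)\Vert =O(h^\infty ),
$$
uniformly with respect to such $t$.
\end{lemma}

\begin{proof}
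Let $B_j=\op (1-q_j)$. For fixed $j$, set $f=(1-q_{j+1})^2$, $A=\op (f)$ and
$$
D=\partial _tA+ih^{-2}[P,A].
$$
By (2) we have $D=\op (g)+O(h^{1-6\delta})$, where
$g=\partial _tf+h^{-1}\{ p,f\}$. Here $g\le 0$ by \eqref{eq:mono}, and
$g\in h^{-1-\delta}S_\delta$, since $\xi$ is bounded on the supports of the
derivatives of $f$. Hence (3) gives $D\le Ch^{1-6\delta}$. By (1) we also have
$B_{j+1}^2-A=O(h^{1-2\delta})$.

All terms in the expansions of the symbols of $D$ and $B_{j+1}^2-A$ are
supported in $\supp f$, where $q_j=0$. These operators therefore change by
$O(h^\infty )$ when they are multiplied by $B_j$ on both sides. It follows that
\begin{align*}
\frac d{dt}(Au,u)=(Du,u)&\le Ch^{1-6\delta}\Vert B_ju\Vert ^2+O(h^\infty ),
\\
\Vert B_{j+1}u\Vert ^2&\le (Au,u)+Ch^{1-2\delta}\Vert B_ju\Vert ^2+O(h^\infty ).
\end{align*}
Since $fq_0=0$, we have $A(0)u_0=O(h^\infty )$. Integration gives
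$$
\sup _t\Vert B_{j+1}u\Vert ^2\le Ch^{1-6\delta}\sup _t\Vert B_ju\Vert ^2
+O(h^\infty ).
$$
Thus $\Vert B_ju\Vert ^2=O(h^{j(1-6\delta )})$ for every $j$. The result
follows, because $\op (q)=\op (q)B_j(t)+O(h^\infty )$ for every $j$.
\end{proof}

\section{Tubes around a von Koch curve}\label{sec2}

From now on $d\ge 2$ and $\eta \in (0,1]$ are fixed. We identify $\mathbf C$
with the plane spanned by the first two basis vectors $e_1,e_2$ of $\rr d$. For
a small angle $\kappa >0$ we define
$$
4^\alpha =2+2\cos \kappa ,\qquad \nu =\frac \eta {100},\qquad
a=\alpha (1-\nu ),\qquad b=a+\nu .
$$
Then $0<1-\alpha =O(\kappa ^2)$. We take $\kappa$ so small that
$1-\alpha \le \nu$. Since $b=\alpha +\nu (1-\alpha )$, we get
\begin{equation}\label{eq:exponents}
1-2\nu \le a<\alpha <b<1,\qquad 1-b\le \nu .
\end{equation}
The inequality $\alpha <b$ is what produces super-quadratic growth.

In this section the implicit constants depend only on $d$ and on the number of
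derivatives. We first choose $\kappa$ small, and then a number $\ell _0$ large,
depending on $\eta$ and $\kappa$.

\subsection{The curve and its regularisations}

\begin{lemma}\label{lem:Koch}
There is a continuous odd map $\Gamma \colon \mathbf R\to \mathbf C$ with the
following property. For every $s_0\in \mathbf R$ and $\Lambda >0$ there is a
unit vector $e$ such that
\begin{equation}\label{eq:flat}
|\Gamma (s_0+s)-\Gamma (s_0)-\Lambda ^{\alpha -1}se|\lesssim
\kappa \Lambda ^\alpha ,\qquad |s|\le \Lambda .
\end{equation}
If $|s_0|\le \Lambda$, then we may take $e=e_1$.
\end{lemma}

\begin{proof}
For an integer $m\ge 0$, let $N(m)$ be the number of digits $1$ minus the
number of digits $2$ of $m$ in base $4$. Then $|N(m+1)-N(m)|\le 2$. For
$j\in \mathbf Z$, let $\Gamma _j$ be the continuous odd function such that
$$
\Gamma _j'(s)=4^{j(\alpha -1)}e^{i\kappa N(m)}\quad \text{when}\quad
m4^j<s<(m+1)4^j.
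$$
Since $1+e^{i\kappa}+e^{-i\kappa}+1=4^\alpha$, we have
$\Gamma _{j-1}=\Gamma _j$ on $4^j\mathbf Z$. Moreover,
$|\Gamma _{j-1}'-\Gamma _j'|\lesssim \kappa 4^{j(\alpha -1)}$. Hence
$\Gamma _j$ converges uniformly to a function $\Gamma$ as $j\to -\infty$, and
$|\Gamma -\Gamma _j|\lesssim \kappa 4^{j\alpha}$.

Choose $j$ with $4^{j-1}<\Lambda \le 4^j$. On $[s_0-\Lambda ,s_0+\Lambda ]$
the function $\Gamma _j$ has at most three affine pieces. Therefore
$\Gamma _j'=\Lambda ^{\alpha -1}(e+O(\kappa ))$ there, for some unit vector
$e$. If $|s_0|\le \Lambda$, then only $m=0,1$ occur, and $e=e_1$ will do. This
gives \eqref{eq:flat}.
\end{proof}

By taking $|s|=\Lambda$ in \eqref{eq:flat} we obtain
\begin{equation}\label{eq:snow}
\begin{aligned}
|\Gamma (s)-\Gamma (s')|&=(1+O(\kappa ))|s-s'|^\alpha ,
\\
\Gamma (s)&=\sgn (s)|s|^\alpha (e_1+O(\kappa )).
\end{aligned}
\end{equation}
Fix an even function $\phi \in C_0^\infty (-1,1)$ with integral one, and let
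$$
Z(s,r)=\int \Gamma (s-\Lambda s')\phi (s')\, ds',\qquad
\Lambda =r^{1/\alpha},\quad r>0.
$$
This regularisation leaves affine functions unchanged. If we subtract the
affine function in \eqref{eq:flat} and let the derivatives fall on $\phi$, we get
\begin{equation}\label{eq:Z}
\begin{gathered}
|Z-\Gamma (s)|\lesssim \kappa r,\qquad
\partial _sZ=\frac r\Lambda (e+O(\kappa )),
\\
|\partial _s^j\partial _r^kZ|\lesssim \kappa r^{1-k}\Lambda ^{-j}
\quad \text{when } k\ge 1 \text{ or } j\ge 2.
\end{gathered}
\end{equation}

For $\ell \ge \ell _0$ and $s>-\ell ^2/2$ we now set
\begin{equation}\label{eq:defr}
w=s+\ell ^2,\qquad r=\ell +w^a,\qquad \Lambda =r^{1/\alpha},\qquad
\gamma (s,\ell )=Z(s,r).
\end{equation}
The curve $\gamma (\, \cdot \, ,\ell )$ will be the axis of the tube of
\emph{level} $\ell$, and $r$ will be its radius. We denote derivatives with
respect to $s$ by primes, and derivatives with respect to $\ell$ for fixed $s$
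by dots. In this section $o(1)$ refers to $w\to \infty$. Since $w>\ell ^2/2$,
such terms are small when $\ell _0$ is large.

We have $r=(1+o(1))w^a$ and $\Lambda =(1+o(1))w^{1-\nu}=o(w)$. Furthermore,
\begin{equation}\label{eq:r}
r'\asymp \frac rw,\quad |\partial _s^jr|\lesssim rw^{-j},\quad
1\le \dot r\lesssim w^{1/2},\quad |\partial _s^j\dot r|\lesssim \dot rw^{-j}.
\end{equation}
By \eqref{eq:Z} and the chain rule it follows that
\begin{equation}\label{eq:gamma}
\begin{gathered}
|\gamma -\Gamma (s)|\lesssim \kappa r,\qquad
\gamma '=\frac r\Lambda (e+O(\kappa )),
\\
|\partial _s^j\gamma |\lesssim \kappa r\Lambda ^{-j}\quad (j\ge 2),\qquad
|\partial _s^j\dot \gamma |\lesssim \kappa \dot r\Lambda ^{-j}\quad (j\ge 0).
\end{gathered}
\end{equation}
If $|s|\le 144\Lambda$, then we may take $e=e_1$ in \eqref{eq:gamma}, by Lemma
\ref{lem:Koch} with $144\Lambda$ in place of $\Lambda$.

\subsection{Normal coordinates}
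Let $\cN _\ell$ be the set of all points in $\rr d$ of the form
\begin{equation}\label{eq:normal}
x=\gamma (s,\ell )+n,\qquad s>-\ell ^2/2,\quad n\perp \gamma '(s,\ell ),
\quad |n|<4r.
\end{equation}
The symbol $\partial _\ell$ will always denote differentiation for fixed $x$.

\begin{lemma}\label{lem:coord}
The following is true.
\begin{enumerate}
\item The representation \eqref{eq:normal} is unique, and $s$ and $n$ are
smooth functions of $(x,\ell )$ on the open set where $x\in \cN _\ell$. For
$\beta \neq 0$ we have
$$
|\partial _x^\beta s|\lesssim \Lambda r^{-|\beta |},\qquad
|\partial _x^\beta n|\lesssim r^{1-|\beta |},\qquad
|\partial _\ell s|\lesssim \kappa \dot r\Lambda /r.
$$

\item If $x\in \cN _\ell$, then $\eabs x\lesssim w^\alpha$. If also
$x_1\ge -\ell -1$, then $s\ge -\ell ^2/4$. If $-\ell -1\le x_1\le 0$, then
$|s|\le 144\Lambda$.

\item If $|x|\le \ell /10$, then $x\in \cN _\ell$, $|n|<r$ and
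$w\asymp \ell ^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x$ has two representations with parameters $s_1<s_2$, and let
$r$ and $\Lambda$ refer to $s_2$. Since $r'>0$, we get
$|\Gamma (s_1)-\Gamma (s_2)|\le 9r$. Hence $s_2-s_1\le 100\Lambda$ by
\eqref{eq:snow}. As $\Lambda =o(w)$, the radius is $(1+o(1))r$ on $[s_1,s_2]$,
and $|x-\gamma |\lesssim r$ there. By \eqref{eq:gamma}, the second derivative
of $s\mapsto |x-\gamma |^2/2$ on this interval is
$$
|\gamma '|^2-(x-\gamma )\cdot \gamma ''=(r/\Lambda )^2(1+O(\kappa )+o(1))>0.
$$
This is impossible, since $s_1$ and $s_2$ are both critical points.

The implicit function theorem, applied to $(x-\gamma )\cdot \gamma '=0$, now
gives the smoothness, together with the formulae
\begin{equation}\label{eq:ds}
\nabla s=\frac {\gamma '}{|\gamma '|^2-n\cdot \gamma ''},\qquad
\partial _\ell s=\frac {n\cdot \dot \gamma '-\gamma '\cdot \dot \gamma}
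{|\gamma '|^2-n\cdot \gamma ''}.
\end{equation}
The estimates follow from \eqref{eq:gamma} and repeated differentiation of the
first formula.

(2) We have $|x-\Gamma (s)|\le 5r$ and $|s|\le w$, which gives
$\eabs x\lesssim w^\alpha$. Assume that $s\ge 0$ and $x_1\le 0$, or that $s<0$
and $x_1\ge -\ell -1\ge -r$. Then \eqref{eq:snow} shows that
$|s|^\alpha /2\le 6r$. Hence $|s|\le 144\Lambda =o(w)$. For $s<0$ we have
$w\le \ell ^2$, and it follows that $s\ge -\ell ^2/4$.

(3) Let $r$ and $\Lambda$ refer to $s=0$. Since $r\ge \ell$, we have
$|x-\gamma (0,\ell )|\le r/4$ and $|x-\gamma (\pm \Lambda ,\ell )|\ge r/2$.
Thus $|x-\gamma |$ has an interior minimum on $[-\Lambda ,\Lambda ]$, and this
gives the required representation.
\end{proof}

By the lemma we may regard $w$, $r$ and the arc length
$$
\sigma =\int _{-\ell ^2/2}^s|\gamma '(s',\ell )|\, ds'
$$
as functions of $x\in \cN _\ell$. Since
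$|\gamma '|\asymp r/\Lambda \asymp w^{b-1}$, we have
\begin{equation}\label{eq:sigma}
\sigma \asymp w^b,\qquad \frac {dr}{d\sigma}\asymp w^{-\nu}\asymp \frac r\sigma ,
\qquad \eabs x\lesssim \sigma ^{\alpha /b}
\qquad \text{when}\quad s\ge -\ell ^2/4.
\end{equation}
We also have $|\partial _x^\beta \sigma |\lesssim r^{1-|\beta |}$ for
$\beta \neq 0$.

\subsection{Convexity and dependence on the level}
For a small constant $\mu \in (0,1/2)$ we define, on $\cN _\ell$,
$$
F_\ell =\frac 12(\sigma ^2+\mu |n|^2)\quad \text{and}\quad \fy _\ell =|n|-r.
$$
The wall of level $\ell$ will be located near $\fy _\ell =0$. The next lemma
shows that $F_\ell$ is convex along its level sets, and that its gradient
points into the tube at the wall.

\begin{lemma}\label{lem:convex}
There are constants $\mu ,c_0>0$ such that the following holds at all points of
$\cN _\ell$ with $s\ge -\ell ^2/4$. For every $\xi \in \rr d$,
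\begin{equation}\label{eq:convex}
F_\ell ''(\xi ,\xi )\ge \frac \mu 2|\xi |^2-\frac 1r|\nabla F_\ell \cdot \xi |\, |\xi |.
\end{equation}
If $n\neq 0$, then
\begin{equation}\label{eq:wall}
\nabla F_\ell \cdot \nabla \fy _\ell \le -c_0r\quad \text{and}\quad
-Cw^{1/2}\le \partial _\ell \fy _\ell \le -\frac 12.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\gamma '/|\gamma '|$, $K=dT/d\sigma$ and $K_1=dK/d\sigma$. By
\eqref{eq:gamma} we have $|K|\lesssim \kappa /r$ and
$|K_1|\lesssim \kappa /r^2$. Thus $J=1-K\cdot n=1+O(\kappa )$, and
$\nabla \sigma =T/J$. Set $\theta =\nabla \sigma \cdot \xi$. The derivatives of
$T$ and $n$ in the direction $\xi$ are $\theta K$ and $\xi -\theta T$. Hence
$\nabla |n|^2=2n$, and
$$
\sigma ''(\xi ,\xi )=\frac {2\theta K\cdot \xi +\theta ^2K_1\cdot n}J,\qquad
\frac 12(|n|^2)''(\xi ,\xi )=|\xi |^2-J\theta ^2,
$$
where the double primes denote Hessians with respect to $x$. It follows that
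$$
F_\ell ''(\xi ,\xi )\ge \mu |\xi |^2-C\kappa r^{-1}\sigma |\theta |\, |\xi |.
$$
Since $\nabla F_\ell =\sigma \nabla \sigma +\mu n$, we have
$\sigma |\theta |\le |\nabla F_\ell \cdot \xi |+4\mu r|\xi |$. This gives
\eqref{eq:convex} when $\kappa$ is small, independently of $\mu$.

Next, $\nabla \fy _\ell =n/|n|-(dr/d\sigma )\nabla \sigma$ and
$n\perp \nabla \sigma$. Therefore
$$
\nabla F_\ell \cdot \nabla \fy _\ell =\mu |n|-\sigma \frac {dr}{d\sigma}
|\nabla \sigma |^2.
$$
By \eqref{eq:sigma}, the first part of \eqref{eq:wall} holds when $\mu$ is
small. Finally,
$$
\partial _\ell \fy _\ell =-\frac n{|n|}\cdot \dot \gamma -\dot r
-r'\partial _\ell s=-(1+O(\kappa ))\dot r,
$$
and the second part follows from \eqref{eq:r}.
\end{proof}

We also need to know that the walls of nearby levels are almost parallel.

\begin{lemma}\label{lem:compare}
Let $\ell _0\le \ell \le L$, and let $x\in \cN _{\ell '}$ for every
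$\ell '\in [\ell ,L]$. Let $w$ and $r$ be the values at $x$ for the level $L$.
Assume that
$$
L-\ell \le w^{1/2-25\nu}\quad \text{and}\quad 0\le \fy _\ell (x)\le 1.
$$
Then the values $w(\ell ')$ and $n(\ell ')$ at $x$ for the level $\ell '$
satisfy $w(\ell ')=(1+o(1))w$ and $|n(\ell ')|=(1+o(1))r$. Furthermore,
\begin{equation}\label{eq:compare}
|\nabla \fy _\ell (x)-\nabla \fy _L(x)|\lesssim w^{1-25\nu}/r.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coord} (1) and \eqref{eq:exponents},
$$
|\partial _{\ell '}w(\ell ')|\lesssim \ell '+w(\ell ')^{1-b}w(\ell ')^{1/2}
\lesssim w(\ell ')^{1/2+\nu}.
$$
Hence $w(\ell ')^{1/2-\nu}$ has bounded derivative, and $w(\ell ')=(1+o(1))w$.
In particular the radius is $(1+o(1))r$ at all the levels. Since
$\partial _{\ell '}n=-\dot \gamma -\gamma '\partial _{\ell '}s=O(w^{1/2})$,
the vector $n$ changes by $O(w^{1-25\nu})=o(r)$. The assertion on $|n|$ now
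follows from the assumption on $\fy _\ell (x)$.

By \eqref{eq:ds},
$$
\nabla \fy _{\ell '}=\frac n{|n|}-\frac {r'\gamma '}{|\gamma '|^2-n\cdot \gamma ''}.
$$
The quantities $n$, $r'$, $\gamma '$ and $\gamma ''$ are bounded by constants
times $r$, $r/\Lambda$, $r/\Lambda$ and $r/\Lambda ^2$, respectively. By
\eqref{eq:r}, \eqref{eq:gamma} and Lemma \ref{lem:coord} (1), their derivatives
with respect to $\ell '$, for fixed $x$, obey the same bounds multiplied by
$w^{1/2}/r$. The two denominators are comparable to $r$ and $(r/\Lambda )^2$.
Thus $|\partial _{\ell '}\nabla \fy _{\ell '}|\lesssim w^{1/2}/r$, and
\eqref{eq:compare} follows by integration.
\end{proof}

\section{A class of super-quadratic potentials}\label{sec3}

The parameters $\kappa$, $\mu$ and $\ell _0$ are now fixed, and the constants
are allowed to depend on them and on $\eta$.

\subsection{Construction of the potentials}
Let $\chi$ be a smooth non-increasing function which equals $1$ on
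$(-\infty ,0]$, is positive on $(-\infty ,1)$ and vanishes on $[1,\infty )$. Set
$$
k_\ell (x)=\chi (\fy _\ell (x))\, \chi (-x_1-\ell ),\qquad x\in \cN _\ell ,
$$
and $k_\ell =0$ outside $\cN _\ell$. The second factor closes the tube at one end.

\begin{lemma}\label{lem:k}
The function $k_\ell (x)$ is smooth in $(x,\ell )$ and non-decreasing in
$\ell$, and each of its $x$-derivatives is bounded uniformly in $(x,\ell )$. If
$k_\ell (x)>0$, then $k_{\ell +2}=1$ near $x$. If $|x|\le \ell /10$, then
$k_\ell (x)=1$.
\end{lemma}

\begin{proof}
Consider the set of $(x,\ell )$ such that $x\in \cN _\ell$, $|n|\le r+1$ and
$x_1\ge -\ell -1$. On this set $s\ge -\ell ^2/4$, by Lemma \ref{lem:coord} (2).
Furthermore, $|x|\ge |s|^\alpha /2-5r\to \infty$ as $s\to \infty$, locally
uniformly in $\ell$. Hence the set is closed. It contains the support of $k$,
and $\chi (\fy _\ell )=1$ near $n=0$. It follows that $k$ is smooth. The bounds
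for the derivatives follow from Lemma \ref{lem:coord} (1), and the monotonicity
from \eqref{eq:wall}.

Let $k_\ell (x)>0$. Then $k_{\ell '}(x)>0$ for all $\ell '\ge \ell$. We have
$\fy _\ell (x)<1$, and $\fy _{\ell '}(x)$ decreases at rate at least $1/2$
whenever it is non-negative. Thus $\fy _{\ell +2}(x)\le 0$. Since also
$-x_1-\ell -2<0$, we get $k_{\ell +2}(x)=1$. The same argument applies to all
points near $x$. The last assertion follows from Lemma \ref{lem:coord} (3).
\end{proof}

We superpose the walls by means of the weight $\omega (\ell )=\exp (\ell ^\eta )$.
More precisely, let
\begin{equation}\label{eq:W}
W(x)=\int _{\ell _0}^\infty \omega '(\ell )(1-k_\ell (x))\, d\ell ,\qquad
\Phi (x)=\inf \{ \ell \ge \ell _0\, ;\, k_\ell (x)>0\} .
\end{equation}
By Lemma \ref{lem:k}, $\Phi (x)\le \max (\ell _0,10|x|)$, and $k_\ell =1$ near
$x$ when $\ell >\Phi (x)+2$. Hence $W$ is smooth and non-negative. Since
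$\omega (\ell +2)\lesssim \omega (\ell )$, we also get
\begin{equation}\label{eq:Wbounds}
\omega (\Phi )-\omega (\ell _0)\le W\lesssim \omega (\Phi ),\qquad
|\partial ^\beta W|\lesssim \omega (\Phi ).
\end{equation}
In view of \eqref{eq:exponents} we may fix $\ep >0$ such that
\begin{equation}\label{eq:eps}
(1+\ep )\alpha <b.
\end{equation}

\begin{defn}\label{def:adm}
A potential $V$ is called \emph{admissible} if $V=W+V_1$, where $V_1$ is smooth
and
$$
\eabs x^{2+\ep}\le V_1(x)\lesssim \eabs x^{2+\ep},\qquad
|\partial ^\beta V_1(x)|\lesssim \eabs x^{1+\ep}\quad (\beta \neq 0).
$$
\end{defn}

By \eqref{eq:Wbounds}, every admissible potential satisfies \eqref{eq:Vbounds}.

\subsection{A virial inequality at high energy}\label{subs:3.2}
Let $V$ be admissible, and let $h>0$ be small. From now on, $o(1)$ refers to
$h\to 0$. We define the level $L=L(h)$ and the set $X_h$ by
$$
\omega (L-3)=11h^{-2},\qquad X_h=\{ x\in \rr d\, ;\, h^2V(x)\le 10\} .
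$$
Then $L\to \infty$, $L\lesssim |\log h|^{1/\eta}$ and
$\omega (L)\lesssim h^{-2}$. If $x\in X_h$, then $\Phi (x)\le L-3$ by
\eqref{eq:Wbounds}, so that $k_L=1$ near $x$. In particular,
\begin{equation}\label{eq:Xh}
x\in \cN _L,\qquad |n|\le r,\qquad x_1\ge -L,\qquad s\ge -L^2/4
\qquad \text{when}\quad x\in X_h.
\end{equation}
Here and below, $s$, $n$, $w$, $r$, $\sigma$ and $F=F_L$ refer to the level
$L$. Note that $w\ge L^2/2\to \infty$ and $|\nabla F|\lesssim \sigma$ on $X_h$.

\begin{prop}\label{prop:virial}
Let $A>0$. Then, uniformly for $x\in X_h$ with $\sigma \le A/h$,
\begin{equation}\label{eq:virial}
-\nabla F\cdot \nabla V\ge V-o(h^{-2}).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:sigma} and \eqref{eq:eps},
$$
V_1+|\nabla F|\, |\nabla V_1|\lesssim \sigma ^{(2+\ep )\alpha /b}
+\sigma ^{1+(1+\ep )\alpha /b}=o(h^{-2}).
$$
It therefore suffices to prove \eqref{eq:virial} with $W$ in place of $V$.

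Fix $x\in X_h$, and let $\ell _1=\max (\ell _0,L-w^{1/2-25\nu})$. We claim that
\begin{equation}\label{eq:claim}
\nabla F\cdot \nabla k_\ell \ge \frac {\omega (\ell )}{\omega '(\ell )}\,
\partial _\ell k_\ell \quad \text{at } x,\qquad \ell _1<\ell <L.
\end{equation}
If $k_\ell (x)=0$, then $k$ has a minimum at $(x,\ell )$ and both sides vanish.
Assume that $k_\ell (x)>0$. Since $\chi '\le 0$, it is enough to check that
\begin{alignat}{2}
\nabla F\cdot \nabla \fy _\ell &\le \frac \omega {\omega '}\,
\partial _\ell \fy _\ell &\quad &\text{when}\quad 0<\fy _\ell (x)<1,
\label{eq:side}
\\
\partial _1F&\ge \frac \omega {\omega '} & &\text{when}\quad 0<-x_1-\ell <1.
\label{eq:back}
\end{alignat}
We shall use that
$\omega /\omega '=\ell ^{1-\eta}/\eta \lesssim w^{1/2-50\nu}$.

In the case \eqref{eq:side}, the monotonicity of $k$ shows that
$x\in \cN _{\ell '}$ for all $\ell '\in [\ell ,L]$. Hence Lemma
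\ref{lem:compare} applies. Together with \eqref{eq:wall} and
$\sigma /r\asymp w^\nu$, it gives
$$
\nabla F\cdot \nabla \fy _\ell \le -c_0r+Cw^{1-24\nu},\qquad
\frac \omega {\omega '}\, \partial _\ell \fy _\ell \ge -Cw^{1-50\nu}.
$$
Since $r\gtrsim w^{1-2\nu}$, we obtain \eqref{eq:side} for small $h$.

In the case \eqref{eq:back} we have $-L\le x_1\le 0$. Then $|s|\le 144\Lambda$,
by Lemma \ref{lem:coord} (2), and $\nabla \sigma =e_1+O(\kappa )$. It follows
that $\partial _1F\ge \sigma /2-r\gtrsim w^b$. This gives \eqref{eq:back}, and
\eqref{eq:claim} is proved.

We now split the integral in
$-\nabla F\cdot \nabla W=\int _{\ell _0}^L\omega '\, \nabla F\cdot \nabla k_\ell \, d\ell$
at $\ell _1$. By \eqref{eq:claim}, an integration by parts and $k_L(x)=1$,
\begin{multline*}
\int _{\ell _1}^L\omega '\, \nabla F\cdot \nabla k_\ell \, d\ell \ge
\int _{\ell _1}^L\omega \, \partial _\ell k_\ell \, d\ell
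\ge \int _{\ell _1}^L\omega '(1-k_\ell )\, d\ell
\\
\ge W-(\omega (\ell _1)-\omega (\ell _0)).
\end{multline*}
If $\ell _1=\ell _0$, there is nothing more to prove. Otherwise the remaining
integral is $O(\sigma \omega (\ell _1))$, and
$$
L^\eta -\ell _1^\eta \ge \eta L^{\eta -1}w^{1/2-25\nu}\gtrsim w^{25\nu},
$$
because $L\lesssim w^{1/2}$ and $\eta =100\nu$. Thus, for some $c>0$,
$$
\sigma \omega (\ell _1)\lesssim w\exp (-cw^{25\nu})\, \omega (L)=o(h^{-2}).
$$
This completes the proof.
\end{proof}

\subsection{The escape function}
Let $p=|\xi |^2+h^2V(x)$ and $\delta _0=1/50$. Choose a smooth odd
non-decreasing function $g$ such that $g(z)=z$ for $|z|\le 1/2$ and $g(z)=1$ for
$z\ge 1$. For $x\in X_h$ we set
\begin{equation}\label{eq:RG}
R=(2F)^{1/2},\qquad \tau =\nabla R\cdot \xi ,\qquad
G=R\, g(h^{-\delta _0}\tau ).
\end{equation}
The function $R$ measures the length along the valley, and the sign of $\tau$
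tells whether the particle is outgoing or incoming.

We have $\sigma \le R\le 2\sigma$ and $|G|\le R$. All derivatives of $R$ of
positive order are bounded, uniformly in $h$. Indeed, this is true for $\sigma$
and $n$, and $R=(\sigma ^2+\mu |n|^2)^{1/2}$ with $\sigma \gtrsim 1$. In
particular there is a constant $A_0$ such that
\begin{equation}\label{eq:speed}
|\{ p,R\} |=2|\tau |\le A_0\quad \text{when}\quad x\in X_h,\ |\xi |\le 3.
\end{equation}

\begin{prop}\label{prop:escape}
Let $A>0$, and let $h$ be small enough. Then
$$
\{ p,G\} \ge \frac 12h^{\delta _0}\qquad \text{when}\qquad
\frac 1{10}\le p\le 8,\quad R\le A/h.
$$
\end{prop}

\begin{proof}
Let $Q=\nabla F\cdot \xi =R\tau$. By \eqref{eq:convex} and Proposition
\ref{prop:virial},
$$
2\tau ^2+R\{ p,\tau \} =\{ p,Q\} =2F''(\xi ,\xi )-h^2\nabla F\cdot \nabla V
\ge \mu p-\frac {6|Q|}r-o(1).
$$
Suppose that $|\tau |\le h^{\delta _0}$. Since $\nu /b<\delta _0$,
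\eqref{eq:sigma} gives
$$
|Q|/r\lesssim h^{\delta _0}\sigma /r\lesssim h^{\delta _0}\sigma ^{\nu /b}=o(1).
$$
Hence $R\{ p,\tau \} \ge \mu /20$ in this case. It follows that both terms in
$$
\{ p,G\} =2\tau g(h^{-\delta _0}\tau )
+h^{-\delta _0}g'(h^{-\delta _0}\tau )R\{ p,\tau \}
$$
are non-negative, for all values of $\tau$. The first one is at least
$h^{\delta _0}/2$ when $|\tau |\ge h^{\delta _0}/2$. The second one is at least
$\mu h^{-\delta _0}/20$ when $|\tau |\le h^{\delta _0}/2$.
\end{proof}

\section{Propagation results and smoothness of the fundamental
solution}\label{sec4}

We first show that high frequencies leave every compact set, and that they stay
away during any fixed time. The main result then follows by a dyadic decomposition.

\subsection{Propagation of high frequencies}

\begin{prop}\label{prop:high}
Let $V$ be admissible, $\zeta \in C_0^\infty (\rr d)$, and let
$\psi \in C_0^\infty (\rr d)$ be supported in $1/2\le |\xi |\le 2$. If
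$0<t_0<1<t_1$, then
$$
\sup _{t_0\le t\le t_1}\Vert \zeta e^{-itH}\zeta \psi (hD)\Vert =O(h^\infty ).
$$
\end{prop}

\begin{proof}
We may assume that $|\zeta |,|\psi |\le 1$. Let $\Theta$ be a smooth
non-decreasing function such that $\Theta (z)=z$ for $z\le 10$, and which is
constant for $z\ge 11$. By \eqref{eq:Vbounds}, $v=\Theta (h^2V)$ belongs to
$S_0$. Set
$$
P=-h^2\Delta +v,\qquad u_0=\zeta \psi (hD)f,\qquad u(t)=e^{-itP/h^2}u_0,
$$
where $\Vert f\Vert \le 1$. All estimates below are uniform in $f$. The symbol
$|\xi |^2+v$ of $P$ agrees with $p$ on $X_h\times \rr d$, and is at least $10$
elsewhere.

Choose smooth functions $f_j$ and $\chi _j$, $j\ge 0$, with values in $[0,1]$,
as follows. We require that $f_0=1$ on $[1/5,5]$, that
$\supp f_j\subseteq [1/10,8]$, and that $f_{j+1}=1$ on $\supp f_j$. The
functions $\chi _j$ are non-increasing, $\chi _0=1$ on $(-\infty ,t_0/4]$,
$\supp \chi _j\subseteq (-\infty ,t_0/2]$, and $\chi _{j+1}=1$ on
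$\supp \chi _j$. For $0\le t\le t_1$ we define
\begin{equation}\label{eq:qj}
q_j=f_j(p)\, \chi _j(hR-A_0t)\, \chi _j(t-2h^{1-\delta _0}G),
\end{equation}
and $q_j=0$ when $x\notin X_h$.

On $\supp q_j$ we have $h^2V\le 8$, $|\xi |\le 3$ and $R\le A/h$, where
$A=A_0t_1+1$. In particular $q_j$ is smooth. On the same set, $p$ and $hR$ have
bounded derivatives, and
$$
|\partial ^\beta _{x,\xi}(h^{1-\delta _0}G)|\lesssim h^{-\delta _0(1+|\beta |)}.
$$
Hence $q_j$ and $\partial _tq_j$ are bounded in $S_\delta$, with
$\delta =2\delta _0=1/25$. The vector field
$\partial _t+h^{-1}\{ p,\, \cdot \, \}$ annihilates $f_j(p)$. When it is applied
to the arguments of the other two factors in \eqref{eq:qj}, it gives
$$
\{ p,R\} -A_0\le 0\quad \text{and}\quad 1-2h^{-\delta _0}\{ p,G\} \le 0,
$$
by \eqref{eq:speed} and Proposition \ref{prop:escape}. Since $\chi _j'\le 0$,
the conditions \eqref{eq:mono} are fulfilled.

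On $\supp \zeta$ we have $h^2V=o(1)$. By Lemma \ref{lem:coord} (3) we also have
$|G|\le R\lesssim L^2\lesssim |\log h|^{2/\eta}$ there. Thus
$hR=o(1)$ and $h^{1-\delta _0}G=o(1)$ on $\supp \zeta$. For small $h$ it follows that
$$
q_0(0)=1\ \text{on}\ \supp \zeta \times \supp \psi ,\qquad
\zeta q_j(t)=0\ \text{for}\ t_0\le t\le t_1.
$$
The first property gives $\op (1-q_0(0))u_0=O(h^\infty )$. By the second one and
Lemma \ref{lem:transport},
\begin{equation}\label{eq:ufar}
\Vert \zeta u(t)\Vert =O(h^\infty ),\qquad t_0\le t\le t_1.
\end{equation}

It remains to compare $u(t)$ with $e^{-itH}u_0$. Let
$\vartheta =\chi (h^2V-9)\in S_0$. This function has compact support, contained
in $X_h$, and it equals $1$ on $\supp \zeta$. Hence $\vartheta u(t)$ belongs to
the domain of $H$, $\vartheta u(0)=u_0$, and
\begin{equation}\label{eq:error}
(i\partial _t-H)(\vartheta u)=2\operatorname{div}(u\nabla \vartheta )
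-u\Delta \vartheta .
\end{equation}
The derivatives of $\vartheta$ vanish on the supports of all $q_j$. By Lemma
\ref{lem:transport}, $u\nabla \vartheta$ and $u\Delta \vartheta$ are
$O(h^\infty )$ in $L^2$ for $0\le t\le t_1$. Since
$\Vert Pu(t)\Vert =\Vert Pu_0\Vert \lesssim 1$, they are also $O(h^{-2})$ in
$H^2$. By interpolation they are $O(h^\infty )$ in $H^1$. The right-hand side of
\eqref{eq:error} is therefore $O(h^\infty )$ in $L^2$, and Duhamel's formula gives
$$
e^{-itH}u_0=\vartheta u(t)+O(h^\infty ).
$$
The result now follows from \eqref{eq:ufar}.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $d\ge 2$ and $0<\eta \le 1$. Then there are $\ep >0$ and a real-analytic
potential $V$ on $\rr d$ such that
$$
\eabs x^{2+\ep}\le V(x)\le e^{C\eabs x^\eta},\qquad
|\partial ^\beta V(x)|\le C_\beta V(x)
$$
for every $\beta$, and such that the fundamental solution of
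$i\partial _tu=(-\Delta +V)u$ is smooth on
$(\mathbf R\setminus 0)\times \rr d\times \rr d$. The same conclusions, apart
from analyticity, hold for every admissible potential.
\end{thm}

\begin{proof}
By Whitney's theorem there is a real-analytic $V$ which differs from
$W+\eabs x^{2+\ep}+1$ by a function of modulus at most one, with bounded
derivatives. This potential is admissible. Since \eqref{eq:Vbounds} holds for
all admissible potentials, it remains to prove that $E$ is smooth for $t\neq 0$
when $V$ is admissible. By complex conjugation we may assume that $t>0$.

Let $B$ be an open ball, and let $\zeta \in C_0^\infty (\rr d)$ be equal to one
on $B$. Proposition \ref{prop:high} with $h=2^{-j}$ and a dyadic partition of
unity show that $\zeta e^{-itH}\zeta \eabs D^N$ is bounded on $L^2$ for every
$N$, uniformly for $t_0\le t\le t_1$. Hence
$$
\nm {e^{-itH}f}{L^2(B)}\lesssim \nm f{H^{-N}},\qquad f\in C_0^\infty (B).
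$$
We apply this to $H^{j+m}f\in C_0^\infty (B)$, and use that
$$
H^m\partial _t^je^{-itH}f=(-i)^je^{-itH}H^{j+m}f.
$$
If $B'$ is a ball with closure in $B$, then interior elliptic regularity gives
$$
\nm {\partial _t^je^{-itH}f}{H^N(B')}\lesssim \nm f{H^{-N}},\qquad
f\in C_0^\infty (B),\quad t_0\le t\le t_1,
$$
for all $j$ and $N$. By the Sobolev embedding theorem, $E$ is smooth on
$(t_0,t_1)\times B'\times B'$. Since $B'$, $t_0$ and $t_1$ are arbitrary, the
proof is complete.
\end{proof}

\subsection{Applications and remarks}
Since $V\to \infty$, the operator $H$ has an orthonormal basis of real
eigenfunctions $u_j$, with eigenvalues $\lambda _j\to \infty$. Theorem
\ref{thm:main} forces strong cancellations among them in energy windows of
bounded length.

\begin{cor}
Let $V$ be admissible, and let $\rho \in \mathscr S(\mathbf R)$ be such that
$\widehat \rho \in C_0^\infty (\mathbf R\setminus 0)$. Then
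$$
\sum _j\rho (\lambda _j-\lambda )u_j(x)u_j(y)=O(\lambda ^{-\infty}),
\qquad \lambda \to \infty ,
$$
locally uniformly with respect to $x$ and $y$.
\end{cor}

\begin{proof}
The sum is the kernel of $\rho (H-\lambda )$, which equals
$$
\frac 1{2\pi}\int \widehat \rho (t)e^{-it\lambda}E(-t,x,y)\, dt.
$$
The result follows by integration by parts.
\end{proof}

\begin{rem}
The classical reasoning in the introduction also fails for admissible
potentials. Consider a trajectory of $|\xi |^2+V$ with large energy $h^{-2}$,
which starts in a fixed ball. After the substitution $\xi \mapsto h\xi$, both
$hR-A_0t$ and $t-2h^{1-\delta _0}G$ are non-increasing along the trajectory for
$0\le t\le t_1$, by \eqref{eq:speed} and Proposition \ref{prop:escape}. Hence it
lies outside the ball for all $t\in [t_0,t_1]$. Every trajectory is bounded, but
at high energy the journey to the end of the valley lasts longer than any
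prescribed time.
\end{rem}

\begin{rem}
The number $\ep$ in \eqref{eq:eps} is small, and we do not know for which $\ep$
a potential satisfying \eqref{eq:superq} can have a smooth fundamental solution.
The super-polynomial growth of $\omega$ is used in Proposition
\ref{prop:virial}. It ensures that the only walls which are felt at a given
energy are almost parallel to each other. For this reason our construction does
not yield a polynomially bounded example.
\end{rem}

\end{document}
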